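# Parallel series and sampling without replacement: a short proof of McCullagh's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** McCullagh (2008) studied $k$ Gaussian series of length $n$ with a common autocorrelation. He showed that the profile likelihood is a marginal likelihood, and that its Fisher information is proportional to $k(n-k)$ when the covariance between series is unrestricted. We give a short, self-contained proof that never computes the score and needs no moment formula for random orthogonal matrices or projections. By the Cauchy–Binet formula, one power of the likelihood ratio has as its expectation the moment generating function of the total of a simple random sample. Differentiating twice gives the information.

## 1. The theorem

Let $n\ge2$ and $k\ge1$. Let $Y$ be an $n\times k$ Gaussian matrix, with columns $y_1,\dots,y_k$, such that

$$
E\,Y_{ir}=0,\qquad \operatorname{cov}(Y_{ir},Y_{js})=\Gamma_{ij}\Sigma_{rs}.
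$$

Both $\Gamma$ and $\Sigma$ are positive definite, and $\Gamma=\Gamma_\beta$ is a smooth function of a real parameter $\beta$. The nuisance parameter $\Sigma$ is a multiple of the identity in model I, diagonal in model II, and unrestricted in model III. Write $|M|$ for the absolute value of $\det M$, use dots for derivatives in the parameter, and put

$$
W=\Gamma^{-1},\qquad D=\dot\Gamma,\qquad V=n\operatorname{tr}(WDWD)-\operatorname{tr}^2(WD).
$$

For fixed $\Gamma$, the usual maximum likelihood estimates of $\Sigma$ in the three models are $\operatorname{tr}(Y'WY)I_k/(nk)$, $\operatorname{diag}(Y'WY)/n$ and $Y'WY/n$. Up to constants, the profile log likelihood is therefore

$$
\ell(\beta)=-\frac k2\log|\Gamma|-\frac n2\times
\begin{cases}
k\log\operatorname{tr}(Y'WY)&\text{(I)},\\
\sum_r\log(y_r'Wy_r)&\text{(II)},\\
\log|Y'WY|&\text{(III, } k\le n).
\end{cases}
$$

Let $T$ be the line in $\mathbb R^{nk}$ spanned by $Y$ in model I, the list of lines spanned by $y_1,\dots,y_k$ in model II, and the column space of $Y$ in model III.

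**Theorem (McCullagh [1]).**

**(a)** *In each model the law of $T$ does not depend on $\Sigma$, and $\ell$ is its log likelihood, up to a term free of $\beta$. The Bartlett identities of all orders hold:*

$$
E_\beta\big[e^{-\ell}\,\partial_\beta^{\,j}e^{\ell}\big]=0\qquad(j\ge1).
$$

**(b)** *The Fisher information is*

$$
\mathcal I=\operatorname{var}\dot\ell=-E\ddot\ell=
\begin{cases}
\dfrac{k^2}{2(nk+2)}\,V&\text{(I)},\\[2ex]
\dfrac{k}{2(n+2)}\,V&\text{(II)},\\[2ex]
\dfrac{k(n-k)}{2(n-1)(n+2)}\,V&\text{(III, } k\le n).
\end{cases}
$$

*In model III with $k\ge n$, the statistic $T$ carries no information.*

Thus, if $V>0$, the information in model III rises until $k=n/2$ and then falls to zero. Section 3 proves the theorem, and Section 4 gives McCullagh's extension to a regression mean.

## 2. Previous proofs and what is new

**Part (a).** The law of the column space is the matrix angular Gaussian, or Grassmannian, distribution of Chikuse [2]; see also [3]. Its density follows from a linear change of variables. Step 1 below is the argument of [1, Appendix B], with the integration written out. I claim no novelty for it.

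**Part (b).** This is where the work lies. McCullagh computes the score and uses Basu's theorem to pass to a Haar-distributed orthogonal matrix. He then contracts the fourth-moment tensor of that matrix, whose formula he states in his Appendix A.

The shortest alternative I know uses the covariance of a uniformly random rank-$k$ projection $P$. That covariance has been derived, for other purposes, from zonal polynomials [4, Section 2], from invariance and a beta moment [5, Section 3], and from invariance and two algebraic constraints [6, Appendix B], [7, Appendix D]. After whitening the data, the last of these proves (b) in four steps:

1. Differentiate the log determinants to express the score through $\operatorname{tr}(DP)$.
2. Use rotation invariance and the classification of invariant four-tensors to write $E(P_{ij}P_{uv})=a\,\delta_{ij}\delta_{uv}+b\,(\delta_{iu}\delta_{jv}+\delta_{iv}\delta_{ju})$.
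3. Solve for $a$ and $b$ using $P^2=P$ and $\operatorname{tr}P=k$.
4. Contract with $D\otimes D$ and subtract the squared mean.

One can avoid the tensor by diagonalizing $D$. One then still needs the score, and also a second moment of $P$, obtained for example by proving that $P_{11}$ has a beta distribution.

**The new proof** replaces these four steps with a single scalar identity, equation (3), differentiated twice. It requires no matrix differentiation, no random projection, no invariant theory and no beta or Wishart law. The only expectation it has to evaluate is that of weights which are identically distributed and sum to one. It also explains the anomalous factor $k(n-k)/(n-1)$: this is the sample size times the finite population correction for sampling $k$ items out of $n$.

The ingredients are classical. Expanding a restricted determinant by Cauchy–Binet and averaging over subspaces is familiar in integral geometry; for the expansion see, for example, [8, Lemma 6]. It is also standard that Fisher information is the curvature of a power divergence. To my knowledge, these facts have not previously been combined to prove (b).

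## 3. Proof of the theorem

We begin with model III. If $k\ge n$, then $T=\mathbb R^n$ almost surely, so $T$ carries no information. For $k=n$ we also have $\ell=-n\log|Y|$, which is free of $\beta$. So assume $k<n$.

### Step 1. The likelihood

Let $G$ be the top $k\times k$ block of $Y$, which is almost surely invertible. Write

$$
Y=UG,\qquad U=\begin{pmatrix}I_k\\ B\end{pmatrix}.
$$

Then $B$ and the column space $T$ determine each other. Each of the $n-k$ rows of $B$ is multiplied by $G$, so $dY=|G|^{n-k}\,dB\,dG$. With $M=U'WU$, the density of $B$ is

$$
c_\Sigma\,|\Gamma|^{-k/2}\int e^{-\operatorname{tr}(G'MG\Sigma^{-1})/2}\,|G|^{n-k}\,dG
=C\,|\Gamma|^{-k/2}|M|^{-n/2}.
$$

Here we substituted $G=M^{-1/2}H$, which extracts $|M|^{-(n-k)/2}$ from $|G|^{n-k}$ and $|M|^{-k/2}$ from $dG$. The remaining factor $C$ involves neither $\Gamma$ nor $B$. Since the density integrates to one, $C$ does not depend on $\Sigma$ either.

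Because $|Y'WY|=|G|^2|M|$, the log density equals $\ell$ plus a term free of $\beta$. Hence

$$
E_\beta\,e^{\ell(b)-\ell(\beta)}=1\qquad\text{for all } b. \tag{1}
$$

The difference $\ell(b)-\ell(\beta)$ depends on $Y$ only through its column space, so it may be evaluated at a matrix with orthonormal columns. Such matrices form a compact set. The difference and each of its $b$-derivatives are therefore bounded in $Y$, locally uniformly in $b$. This justifies all our differentiations under the expectation.

Differentiating (1) at $b=\beta$ gives the Bartlett identities, proving (a). The first two are

$$
E\dot\ell=0,\qquad \mathcal I=E\dot\ell^{\,2}=-E\ddot\ell. \tag{2}
$$

### Step 2. Choice of coordinates

Fix the true value $\beta$. Choose $A$ with $A\Gamma A'=I_n$ and $ADA'=\operatorname{diag}(d_1,\dots,d_n)$. The $d_i$ are the eigenvalues of $WD$, so $V=n\sum_i(d_i-\bar d)^2$, where $\bar d$ is their mean.

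Replacing $(Y,\Gamma_b)$ by $(AY,A\Gamma_bA')$ changes $\ell$ by a constant. Multiplying $\Gamma_b$ by the scalar $e^{-(b-\beta)\bar d}$ leaves $\ell$ unchanged and centres the $d_i$. Finally, by the chain rule, $E\dot\ell^{\,2}$ depends on the curve $b\mapsto\Gamma_b$ only through its value and first derivative at $\beta$. It therefore suffices to find $\mathcal I$ at $t=0$ for the curve

$$
\Gamma_t=\operatorname{diag}(e^{td_1},\dots,e^{td_n}),\qquad \sum_i d_i=0,\qquad V=n\sum_i d_i^2 .
$$

Step 1 applies to this curve too. Now $|\Gamma_t|=1$, and at $t=0$ the rows of $Y$ are independent and identically distributed.

### Step 3. The information

For a $k$-element subset $S$ of $\{1,\dots,n\}$, let $Y_S$ be the square matrix formed by the rows in $S$, and put $d_S=\sum_{i\in S}d_i$. The Cauchy–Binet formula, $\det(Y'Z)=\sum_S\det Y_S\det Z_S$, applied with $Z=\Gamma_t^{-1}Y$, gives

$$
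e^{-\frac2n\{\ell(t)-\ell(0)\}}
=\frac{|Y'\Gamma_t^{-1}Y|}{|Y'Y|}
=\sum_S\frac{|Y_S|^2}{|Y'Y|}\,e^{-td_S}.
$$

Setting $t=0$ shows that the weights $|Y_S|^2/|Y'Y|$ sum to one. They have equal expectations, because permuting the rows changes neither $Y'Y$ nor the law of $Y$. Writing $\operatorname{ave}_S$ for the average over all $k$-element subsets, we obtain

$$
\boxed{\;E\,e^{-\frac2n\{\ell(t)-\ell(0)\}}=\operatorname{ave}_S\,e^{-td_S}.\;} \tag{3}
$$

Differentiate twice at $t=0$. By (2), the left side gives

$$
\frac4{n^2}E\dot\ell^{\,2}-\frac2nE\ddot\ell=\frac{2(n+2)}{n^2}\,\mathcal I .
$$

The right side gives the variance of the total of a simple random sample. Since $\sum_{i\ne j}d_id_j=-\sum_i d_i^2$, this is

$$
\operatorname{ave}_S d_S^2
=\frac kn\sum_i d_i^2+\frac{k(k-1)}{n(n-1)}\sum_{i\ne j}d_id_j
=\frac{k(n-k)}{n^2(n-1)}\,V.
$$

Equating the two yields

$$
\mathcal I=\frac{k(n-k)}{2(n-1)(n+2)}\,V,
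$$

which proves the theorem for model III.

### Step 4. Models I and II

Both follow from the single-series case just proved, in which $\mathcal I=V/\{2(n+2)\}$.

In model II the columns are independent, and $\ell$ is the sum of their single-series log likelihoods. The densities multiply, which gives (1) and hence (a). The informations add, which gives (b).

In model I, stack the columns into one series of length $nk$, with covariance proportional to $I_k\otimes\Gamma$. Its single-series log likelihood is exactly $\ell$. The length $n$ becomes $nk$ and both traces in $V$ are multiplied by $k$, so $V$ becomes $k^2V$. This gives (a) and (b). ∎

## 4. Regression means

Suppose now that $EY=X\theta$, where $X$ is $n\times p$ of rank $p$ and $m=n-p\ge2$. Let $K$ be an $m\times n$ matrix with orthonormal rows and $KX=0$. The residual contrasts $KY$ follow the zero-mean model with $K\Gamma K'$ in place of $\Gamma$, so the theorem applies to them.

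To express the result in McCullagh's notation, put $Q=I_n-X(X'WX)^{-1}X'W$. Then

$$
K'(K\Gamma K')^{-1}K=WQ.
$$

Indeed, both sides send $X$ to $0$ and $\Gamma K'$ to $K'$. The columns of $X$ and of $\Gamma K'$ span $W$-orthogonal subspaces of dimensions $p$ and $m$, so together they span $\mathbb R^n$.

Let $\operatorname{Det}$ denote the product of the nonzero eigenvalues. The identity gives

$$
|K\Gamma K'|^{-1}=\operatorname{Det}(WQ),\qquad (KY)'(K\Gamma K')^{-1}KY=Y'WQY,
$$

and $V$ becomes $m\operatorname{tr}(WQDWQD)-\operatorname{tr}^2(WQD)$. Hence the theorem holds for the residual likelihood with $n$ replaced by $n-p$ and $W$ by $WQ$, as stated in [1, Section 3].

## 5. A by-product

This section is not needed for the theorem. To avoid the loss of information in model III, McCullagh [1, Section 5] proposes a likelihood based on the upper triangular group. He remarks that no closed form is available for its information. One follows from the results above.

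Take zero mean and $k<n$; further series contribute no information to this likelihood. Let $Q_r$ be the matrix $Q$ for $X=(y_1,\dots,y_{r-1})$, with $Q_1=I_n$. McCullagh's log likelihood is $\sum_{r=1}^k h_r$, where

$$
h_r=\frac12\log\operatorname{Det}(WQ_r)-\frac{n-r+1}{2}\log(y_r'WQ_ry_r).
$$

**Corollary.** *For every positive definite $\Sigma$, the Fisher information of $\sum_r h_r$ is*

$$
\frac{V}{2n(n-1)(n+2)}\sum_{r=1}^k(n-r)(n-r+1)
=\frac{n^3-(n-k)^3-k}{6n(n-1)(n+2)}\,V .
$$

*Proof.* Given the earlier columns, $y_r$ is Gaussian with mean in their span and covariance proportional to $\Gamma$. By Section 4, $h_r$ satisfies (2) conditionally on those columns. The $\dot h_r$ are therefore uncorrelated, and the information is $-\sum_rE\ddot h_r$.

Let $\Delta_r$ be the leading $r\times r$ minor of $Y'WY$, and let $\ell_r$ be the model III log likelihood of the first $r$ columns. Set $\Delta_0=1$ and $\ell_0=0$. The Schur complement formula gives

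$$
y_r'WQ_ry_r=\frac{\Delta_r}{\Delta_{r-1}},\qquad
\operatorname{Det}(WQ)=\frac{|W|\,|X'X|}{|X'WX|}.
$$

For the second identity, write $W$ in an orthonormal basis whose first vectors span the columns of $X$. Up to a term free of $\beta$, it follows that

$$
h_r=-\frac12\log|\Gamma|+\frac{n-r}{2}\log\Delta_{r-1}-\frac{n-r+1}{2}\log\Delta_r
=\frac{n-r+1}{n}\,\ell_r-\frac{n-r}{n}\,\ell_{r-1}.
$$

Applying part (b) to $\ell_r$ and $\ell_{r-1}$ gives

$$
-E\ddot h_r=\frac{(n-r)(n-r+1)\{r-(r-1)\}}{2n(n-1)(n+2)}\,V.
$$

Summing over $r$ completes the proof. ∎
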